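# A short proof of the exploration bound for always-unilateral temporal digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garlet Milani, Picasarri-Arrieta, Tang and Wu proved that any $k$ vertices of an always-unilateral temporal digraph of order $n$ lie on a single temporal walk, provided that the lifetime is at least $\sum_{i=2}^k(2n-i-1)$. We give a much shorter proof of their theorem, with exactly the same bound. It consists of one minimal choice, one double count and an induction on $k$. We also show that a lifetime of $2(k-1)(n-k)$ is not always enough, so their bound is asymptotically exact when $k=o(n)$.

## 1 Introduction

Temporal digraphs model directed networks whose connections change over time. Formally, a *temporal digraph* $D$ is a sequence of digraphs on a common vertex set. These digraphs are its *snapshots*, and their number is its *lifetime* $\ell(D)$. A *temporal walk* goes through the snapshots in order, and in each one it either waits or traverses one arc. The *temporal exploration problem* [6, 1] asks for a temporal walk that visits every vertex.

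A digraph is *unilateral* if any two of its vertices are joined by a directed path in at least one direction. A temporal digraph is *always-unilateral* if all its snapshots are unilateral. In their work on the Directed Grid Theorem, Hatzel, Kreutzer, Garlet Milani and Muzi [3, 4] showed that $\mathcal O(k^2n^{kn+2})$ unilateral snapshots on $n$ vertices suffice to visit $k$ prescribed vertices, and they asked for a polynomial bound. The answer is the following main theorem of Garlet Milani, Picasarri-Arrieta, Tang and Wu [2], which we reprove in Section 3.1.

**Theorem 1** ([2, Theorem 1]). *Let $D$ be an always-unilateral temporal digraph of order $n$, and let $S$ be a set of $k\ge1$ of its vertices. If*
$$\ell(D)\ \ge\ f(n,k):=\sum_{i=2}^{k}(2n-i-1),$$
*then some temporal walk of $D$ visits every vertex of $S$.*

The sum equals $(k-1)(2n-2-k/2)$. In particular, $(3n^2-7n+4)/2$ snapshots guarantee a temporal exploration. (The closed form displayed in [2] is smaller by 2 because of a slip in evaluating the sum. The theorem there is stated with the sum itself.)

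The difficulty in Theorem 1 is to show that, within $2n-k-1$ snapshots, some vertex of $S$ reaches all of $S$ [2, Lemma 14]. The proof in [2] has two stages. The first updates two nested vertex sets after every snapshot and maintains three invariants, one of which is a Hall-type inequality over all subsets. The second [2, Lemma 13] follows the largest and smallest reachability sets in a shrinking cover of $S$.

We replace both stages with one count. We look for a vertex of $S$ that is reached *from* all of $S$, which is an equivalent problem by time reversal. If there is no such vertex, we take a minimal family of reachability sets whose *intersection* misses $S$. This family is chosen once, at the final time, and is never updated. Minimality forces all but one of its members to grow in each snapshot. On the other hand, each of the $k$ vertices of $S$ is absent from some member. Comparing these two facts gives exactly $2n-k-1$.

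Several ingredients come from earlier work. Counting the growth of reachability sets is a standard technique; see for instance [5, 1]. The fact that two incomparable sets cannot both stop growing in a unilateral snapshot is [2, Lemma 12], and the case $k=2$ of our count is essentially [2, Lemma 10]. Removing one vertex of $S$ per block of snapshots is also the scheme of [2]. Before that, Schwarz, Zeiner and Schmid [7] studied broadcasting along changing rooted trees. They bounded the number of non-growing sets in a minimal cover by reachability sets, and added up set sizes [7, Lemma 4.2(iv) and Theorem 4.4]. Using a Hall-type invariant, they also obtained the bound $n-1$ when $S$ is the whole vertex set and the snapshots are directed paths [7, Theorem 4.5]. Our contribution is to use one fixed family that is minimal with respect to intersection, as in Helly-type arguments, in place of these evolving families.

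The quadratic order of Theorem 1 for $k=n$ is shown to be necessary in [2]. We add that, for small $k$, even the leading constant is correct (Section 3.2). The proof of Theorem 1 does not depend on this.

**Theorem 2.** *For all integers $2\le k<n$, there are a temporal digraph $D$ of order $n$ and a set $S$ of $k$ vertices such that every snapshot is a directed Hamiltonian path, $\ell(D)=2(k-1)(n-k)$, and no temporal walk of $D$ visits every vertex of $S$.*

## 2 Preliminaries

We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. An arc *leaves* a set $X$ if its tail is in $X$ and its head is not.

Let $D=(D_1,\dots,D_t)$ be a temporal digraph, where $t=0$ is allowed. A *temporal walk* of $D$ is a sequence of vertices $(x_0,\dots,x_t)$ such that, for each $i\in[t]$, either $x_{i-1}=x_i$ or $x_{i-1}x_i$ is an arc of $D_i$. Omitting the waiting steps gives the definition used in [2]. The walk *visits* $x_0,\dots,x_t$, and we say that $x_t$ is *reachable* from $x_0$ in $D$.

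For a vertex $u$ and $i\in[0,t]$, the *reachability set* $R_i(u)$ consists of the vertices reachable from $u$ in $(D_1,\dots,D_i)$. Thus $R_0(u)=\{u\}$, and $R_i(u)$ is obtained from $R_{i-1}(u)$ by adding the heads of the arcs of $D_i$ that leave it. We use two immediate consequences of this rule.

- **(R1)** If an arc of $D_i$ leaves $R_{i-1}(u)$, then $|R_i(u)|>|R_{i-1}(u)|$.
- **(R2)** If $R_i(u)\subseteq R_i(w)$ for some $i\in[0,t]$, then $R_t(u)\subseteq R_t(w)$.

## 3 Visiting a prescribed set of vertices

We prove Theorem 1 in Section 3.1 and Theorem 2 in Section 3.2.

### 3.1 Upper bound for always-unilateral temporal digraphs

We build the walk backwards. The following lemma chooses its last vertex.

**Lemma 3.** *Let $D=(D_1,\dots,D_t)$ be an always-unilateral temporal digraph of order $n$, and let $S$ be a set of $k\ge1$ of its vertices. If $t\ge 2n-k-1$, then some vertex of $S$ is reachable from every vertex of $S$.*

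*Proof.* Suppose not. Choose an inclusion-minimal set $U\subseteq S$ such that no vertex of $S$ is reachable from every vertex of $U$, and let $m=|U|$. Since each vertex is reachable from itself, $m\ge2$.

Let $u,w\in U$ be distinct and let $i\in[t]$. If $R_{i-1}(u)\subseteq R_{i-1}(w)$, then $R_t(u)\subseteq R_t(w)$ by (R2), so $w$ could be deleted from $U$, contrary to minimality. The reverse inclusion fails for the same reason. Hence there are vertices
$$x\in R_{i-1}(u)\setminus R_{i-1}(w)\qquad\text{and}\qquad y\in R_{i-1}(w)\setminus R_{i-1}(u).$$
The snapshot $D_i$ has a directed path from $x$ to $y$ or from $y$ to $x$, and so it has an arc leaving $R_{i-1}(u)$ or an arc leaving $R_{i-1}(w)$. By (R1), one of these two sets grows at step $i$. As $u$ and $w$ were arbitrary, at every step at least $m-1$ of the $m$ reachability sets of $U$ grow.

These sets start as singletons, and at time $t$ each of the $k$ vertices of $S$ is missing from at least one of them. Therefore
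$$m+(m-1)t\ \le\ \sum_{u\in U}|R_t(u)|\ \le\ mn-k .$$
This rearranges to $(m-1)(t-n+1)\le n-k-1$, which is impossible because $m-1\ge1$ and $t-n+1\ge n-k\ge0$. ∎

*Proof of Theorem 1.* We show by induction on $k$ that some temporal walk visits every vertex of $S$ and ends in $S$. For $k=1$, the walk waits at the only vertex of $S$.

Let $k\ge2$. Let $D''$ consist of the last $2n-k-1$ snapshots of $D$, and let $D'$ consist of the earlier ones, so that $\ell(D')\ge f(n,k-1)$. By Lemma 3, some $v\in S$ is reachable in $D''$ from every vertex of $S$. By induction, some temporal walk of $D'$ visits every vertex of $S\setminus\{v\}$ and ends in $S\setminus\{v\}$. Continue this walk to $v$ in $D''$. ∎

Reversing all arcs and the order of the snapshots keeps a temporal digraph always-unilateral and reverses its temporal walks. Hence Lemma 3 also gives a vertex of $S$ that reaches all of $S$, which is [2, Lemma 14]. Taking $k=n$ then recovers the broadcasting bound $n-1$ of [7].

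### 3.2 A construction with large lifetime and no walk through the set

In [2, Proposition 11], two vertices are kept apart by placing them at the ends of a path whose direction changes. We chain $k-1$ such paths, so that each further vertex of $S$ causes a new delay.

*Proof of Theorem 2.* Let $S=\{s_1,\dots,s_k\}$, let $q_1,\dots,q_{n-k}$ be the other vertices, and write $S_j=\{s_1,\dots,s_j\}$. For $j\in[2,k]$, let
$$P_j=(s_1,\dots,s_{j-1},q_1,\dots,q_{n-k},s_j).$$
Let $F_j$ be the directed Hamiltonian path that follows $P_j$ and then $s_{j+1},\dots,s_k$. Let $B_j$ be the one that follows $P_j$ in reverse and then $s_{j+1},\dots,s_k$. *Phase $j$* consists of $n-k$ copies of $F_j$ followed by $n-k$ copies of $B_j$. The temporal digraph $D$ consists of phases $2,\dots,k$ in this order, so $\ell(D)=2(k-1)(n-k)$.

The following hold for every $j\in[2,k]$.

- **(a)** In phases $2,\dots,j$, no arc leaves $S\setminus S_j$.
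- **(b)** Within phase $j$, no temporal walk goes from $S_{j-1}$ to $s_j$, or from $S\setminus S_{j-1}$ to $S_{j-1}$.

Statement (a) holds because $S\setminus S_j$ is a final segment of each of these snapshots. For (b), note that by (a) a walk in phase $j$ that ends on $P_j$ lies entirely on $P_j$. It makes at most $n-k$ moves in each direction along $P_j$, whereas $s_j$ is at distance $n-k+1$ from $S_{j-1}$ along $P_j$.

We show by induction on $j$ that no temporal walk has visited all of $S_j$ by the end of phase $j$. For $j=2$, this follows from (b). Let $j\ge3$, and suppose that $W$ is such a walk. By induction, $W$ visits some $s\in S_{j-1}$ for the first time during phase $j$. By (b), it does not go on to visit $s_j$ in that phase, so it visits $s_j$ before $s$. Also by (b), this visit to $s_j$ takes place before phase $j$. Then (a), applied to $j-1$, shows that $W$ begins phase $j$ in $S\setminus S_{j-1}$. By (b) it cannot reach $s$ in this phase, a contradiction.

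The case $j=k$ proves the theorem. ∎

Since $f(n,k)\le 2(k-1)n$, Theorems 1 and 2 together show that, for $2\le k=o(n)$, the least lifetime that always suffices is $(2-o(1))(k-1)n$.

## 4 Future work

A constant-factor gap remains when $S$ is the whole vertex set. Theorem 1 gives the upper bound $(\frac32-o(1))n^2$. The lower bound $(\frac12-o(1))n^2$ follows from [2, Section 3.2], or from Theorem 2 with $k=\lceil n/2\rceil$.

**Problem 4.** Determine asymptotically the least lifetime that guarantees a temporal exploration of every always-unilateral temporal digraph of order $n$.

The bound in Lemma 3 cannot be lowered for $k\ge2$, by the reversal of an example in [2, Section 3.1]. An improvement of Theorem 1 therefore needs more than a sharper form of that lemma.
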